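\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage[round]{natbib}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\newcommand{\bep}{\bm{\epsilon}}
\newcommand{\bbe}{\bm{\beta}}
\newcommand{\bth}{\bm{\theta}}
\newcommand{\bga}{\bm{\gamma}}
\newcommand{\bxi}{\bm{\xi}}
\newcommand{\byy}{\bm{y}}
\newcommand{\bxx}{\bm{x}}
\newcommand{\bzz}{\bm{z}}
\newcommand{\bX}{\bm{X}}
\newcommand{\bone}{\bm{1}}
\newcommand{\bzero}{\bm{0}}
\newcommand{\RSS}{\mathrm{RSS}}

\title{A direct proof of robust minimaxity for the harmonic Bayes\\
estimator of the error variance}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider estimation of the error variance of a linear model under Stein's
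loss. Maruyama and Strawderman proved that a single estimator is generalized
Bayes for the harmonic prior, and minimax, under every scale mixture of normal
errors. Their proof relies on two earlier results for the Gaussian model and
then passes to mixtures. We give a short, self-contained proof that treats all
mixtures at once. The scaled residual sum of squares is a product of three
independent variables. Its posterior distribution is obtained by truncating one
of them, and dominance over the unbiased estimator follows by applying the
covariance inequality to each of them.
\end{abstract}

\section{Introduction}
\label{sec:intro}
Let the observations follow the regression model
\begin{equation}\label{model}
 \byy=\alpha\bone_n+\bX\bbe+\sigma\bep,
\end{equation}
with $\alpha\in\mathbb{R}$, $\bbe\in\mathbb{R}^p$ and $\sigma>0$ unknown. The
$n\times p$ matrix $\bX$ has rank $p$ and centered columns, and there are
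$m=n-p-1\ge1$ residual degrees of freedom. The error is a scale mixture of
normals,
\begin{equation}\label{mixture}
 \bep=\tau\bm{Z},\qquad \bm{Z}\sim N_n(\bzero,\bm{I}_n),\qquad E[\tau^2]=1,
\end{equation}
where $\tau>0$ is independent of $\bm{Z}$ and is otherwise arbitrary. The aim
is to estimate $\sigma^2$ under Stein's loss
\begin{equation*}
 L(\delta,\sigma^2)=\delta/\sigma^2-\log(\delta/\sigma^2)-1,
\end{equation*}
for which the generalized Bayes estimator is $1/E[\sigma^{-2}\mid\byy]$. Write
$\RSS$ for the residual sum of squares and
$R^2=1-\RSS/\|\byy-\bar y\bone_n\|^2$ for the coefficient of determination.
The unbiased estimator $\delta_U=\RSS/m$ has constant risk and is minimax.

For Gaussian errors, \citet{Stein1964} found that $\delta_U$ is inadmissible.
\citet{BZ1974} proved that $\phi(R^2)\delta_U$ improves on it whenever $\phi$
is nondecreasing and $\phi^{BZ}\le\phi\le1$. Here $1/\phi^{BZ}(r)$ is the
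value of $E[\delta_U/\sigma^2\mid R^2\le r]$ in the Gaussian model with
$\bbe=\bzero$. Further classes of improved estimators for that model are due
to \citet{MS2006} and \citet{Maruyama2026}.

\citet{MS2013} went beyond normality. For $p\ge3$ they studied the harmonic
prior
\begin{equation}\label{prior}
 \pi(\alpha,\bbe,\sigma^2)=(\bbe'\bX'\bX\bbe)^{-(p-2)/2}\,\sigma^{-2}
\end{equation}
and the estimator $\delta^H=\phi^H(R^2)\delta_U$, where
\begin{equation}\label{phiH}
 \phi^H(r)=\frac{m}{n-3}\,
 \frac{\int_0^1t^{p/2-2}(1-rt)^{m/2-1}\,dt}
      {\int_0^1t^{p/2-2}(1-rt)^{m/2}\,dt}.
\end{equation}
Their main result (Theorem 3.2 there) is that $\delta^H$ is generalized Bayes
for \eqref{prior} and minimax under every mixture \eqref{mixture}. Their proof,
the only one we know of, has five steps:
\begin{enumerate}
\item[(a)] the Bayes estimator does not depend on the error distribution;
\item[(b)] a fourfold integration identifies it in the Gaussian model;
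\item[(c)] $\phi^H$ is monotone and lies between $\phi^{BZ}$ and $1$, which is
quoted from \citet{MS2006};
\item[(d)] such functions give improvements in the Gaussian model, which is
quoted from \citet{BZ1974};
\item[(e)] monotone improvements carry over to mixtures, by the monotone
likelihood ratio of the noncentral $\chi^2$ family and a covariance inequality
(Theorem 3.1 there).
\end{enumerate}

In this paper we replace these steps by the relation
\begin{equation}\label{plan}
 \underbrace{E\bigl[\RSS/\sigma^2\bigm|\byy\bigr]}_{\text{posterior mean, at }R^2=r}
 \;=\;\frac{m}{\phi^H(r)}\;<\;
 \underbrace{E\bigl[\RSS/\sigma^2\bigm|R^2\le r\bigr]}_{\text{sampling mean, at any parameter}},
\end{equation}
from which dominance follows by integrating over $r$. Both halves of
\eqref{plan} come from pooling $\RSS$ with $p-2$ of the $p$ regression degrees
of freedom, chosen orthogonal to $\bX\bbe$. This writes $\RSS/\sigma^2$ as a
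product of three independent variables whose distributions are free of the
parameters. The posterior truncates one of the three, and the conditional
probability of $\{R^2\le r\}$ is monotone in all three. No Gaussian dominance
theorem, comparison with $\phi^{BZ}$, Poisson expansion or likelihood ratio
argument is needed.

The individual tools are old. Conditioning on $\{R^2\le r\}$ goes back to
\citet{Brown1968} and \citet{BZ1974}, and writing a risk difference as an
integral over $r$ is the method of \citet{Kubokawa1994}. Beta--gamma
independence is routine in this problem; see, for example,
\citet{Maruyama2026}. Using the covariance inequality one variable at a time is
the argument of \citet{Harris1960} and \citet{EPW1967}. Its use in the variable
$\tau^2$, and the representation of \eqref{prior} as a mixture of normals, both
appear in \citet{MS2013}. What we add is the choice of variables that makes
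\eqref{plan} immediate.

The paper is arranged as follows. Section \ref{sec:GB} gives the equality in
\eqref{plan}. Section \ref{sec:minimax} proves the inequality and the main
theorem. It also has a short proof of the general statement (e), although the
main theorem no longer depends on it. Section \ref{sec:CR} contains some
comments. The appendix has the posterior calculation and, for completeness, a
proof of the classical fact that $\delta_U$ is minimax, which \citet{MS2013}
take as known.

\section{The generalized Bayes estimator under the harmonic prior}
\label{sec:GB}
In this section we express both $\phi^H$ and the posterior distribution through
a truncated beta variable. Let $p\ge3$, let $U\sim\chi^2_{p-2}$,
$V\sim\chi^2_m$ and $\tau$ be independent, and put
\begin{equation}\label{TB}
 T=U+V,\qquad B=U/(U+V).
\end{equation}
Then $T\sim\chi^2_{n-3}$ and $B\sim\mathrm{Beta}(p/2-1,\,m/2)$ are independent,
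and $V=T(1-B)$. For $0<r\le1$, let $E_r$ denote expectation given $B\le r$. The
variables $\tau^2$, $T$ and $1-B$ remain independent under this conditioning.
Define
\begin{equation}\label{c}
 c(r)=E_r[\tau^2V]=E[\tau^2]\,E[T]\,E_r[1-B]=(n-3)\,E_r[1-B].
\end{equation}
Writing $E_r[1-B]$ as a ratio of integrals over $0<b<r$ and substituting $b=rt$
shows that
\begin{equation}\label{phic}
 \phi^H(r)=m/c(r).
\end{equation}
The truncated mean $E[B\mid B\le r]$ is strictly increasing in $r$, and
$c(1)=E[V]=m$. Hence $\phi^H$, which is continuous on $(0,1]$ and smooth on
$(0,1)$, increases strictly to $\phi^H(1)=1$.

\begin{thm}\label{thm:bayes}
Assume \eqref{model} and \eqref{mixture} with $p\ge3$, and let the observed
value of $R^2$ be $r\in(0,1)$. Under the prior \eqref{prior}, the posterior
distribution of $\RSS/\sigma^2$ is the distribution of $\tau^2V$ given
$B\le r$. In particular, the generalized Bayes estimator is
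$\RSS/c(R^2)=\delta^H$.
\end{thm}
\begin{proof}
This is a change of variables, carried out in Appendix \ref{app:bayes}.
\end{proof}

\section{Minimaxity}
\label{sec:minimax}
In this section we find the variables \eqref{TB} in the sampling model. Put
$\mu=\|\bX\bbe\|/\sigma$. Choose an orthonormal basis
$\bm{e}_1,\dots,\bm{e}_n$ such that the first $p$ vectors span the columns of
$\bX$, $\bX\bbe=\sigma\mu\bm{e}_1$, and $\bm{e}_n=\bone_n/\sqrt n$. The
coordinates $Z_i$ of $\bm{Z}$ in this basis are independent standard normals.
With $V=Z_{p+1}^2+\dots+Z_{n-1}^2$ we have
\begin{equation}\label{canonical}
 \frac{\RSS}{\sigma^2}=\tau^2V,\qquad
 \frac{R^2}{1-R^2}=\frac{(Z_1+\mu/\tau)^2+Z_2^2+\dots+Z_p^2}{V}.
\end{equation}

We use two elementary facts. First, for each $d>0$,
\begin{equation}\label{shift}
 P(|Z_1+a|\le d)\ \text{ is strictly decreasing in } a\ge0,
\end{equation}
because its derivative is $\{e^{-(a+d)^2/2}-e^{-(a-d)^2/2}\}/\sqrt{2\pi}$.
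Second, if $W$ is integrable and $g$ is bounded and nondecreasing, then
\begin{equation}\label{cov}
 E[Wg(W)]-E[W]\,E[g(W)]=E\bigl[(W-EW)\{g(W)-g(EW)\}\bigr]\ge0 .
\end{equation}
This covariance inequality is strict when $g$ is strictly increasing and $W$ is
not constant.

\begin{thm}\label{thm:key}
Assume \eqref{model} and \eqref{mixture} with $p\ge3$. For all
$(\alpha,\bbe,\sigma^2)$ and all $r\in(0,1)$,
\begin{equation*}
 E\bigl[\RSS/\sigma^2\bigm|R^2\le r\bigr]>c(r).
\end{equation*}
\end{thm}
\begin{proof}
Take $U=Z_3^2+\dots+Z_p^2$ in \eqref{TB}. Then \eqref{canonical} gives
$\RSS/\sigma^2=\tau^2T(1-B)$ and
\begin{equation}\label{event}
 R^2\le r\quad\Longleftrightarrow\quad
 (Z_1+\mu/\tau)^2+Z_2^2\le\frac{T(r-B)}{1-r},
\end{equation}
where $(Z_1,Z_2)$ is independent of $(\tau,T,B)$. Let
$h=P(R^2\le r\mid\tau,T,B)$. By \eqref{event}, $h$ vanishes when $B\ge r$, and
when $B<r$ it is strictly increasing in $T$ and in $1-B$. By \eqref{shift},
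applied with $Z_2$ fixed, it is nondecreasing in $\tau^2$. Apply \eqref{cov} to
$\tau^2$, $T$ and $1-B$ in turn, each time holding the other two fixed:
\begin{align*}
 E_r[\tau^2T(1-B)h]
 &\ge E[\tau^2]\,E_r[T(1-B)h]\\
 &> E[\tau^2]\,E[T]\,E_r[(1-B)h]\\
 &\ge E[\tau^2]\,E[T]\,E_r[1-B]\,E_r[h]=c(r)\,E_r[h].
\end{align*}
Since $h=0$ when $B>r$, multiplying by $P(B\le r)$ gives
$E[(\RSS/\sigma^2)1_{\{R^2\le r\}}]>c(r)P(R^2\le r)$.
\end{proof}

The main theorem now follows by one integration.

\begin{thm}[{\citealp[Theorem 3.2]{MS2013}}]\label{thm:main}
Let $n-1>p\ge3$. Under Stein's loss and every scale mixture \eqref{mixture},
$\delta^H$ is generalized Bayes with respect to \eqref{prior} and is minimax.
Moreover, for all $(\alpha,\bbe,\sigma^2)$,
\begin{equation}\label{dominance}
 E\bigl[L(\delta_U,\sigma^2)-L(\delta^H,\sigma^2)\bigr]>0 .
\end{equation}
\end{thm}
\begin{proof}
The Bayes property is Theorem \ref{thm:bayes}. By $\phi^H(1)=1$ and
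\eqref{phic},
\begin{align*}
 L(\delta_U,\sigma^2)-L(\delta^H,\sigma^2)
 &=\int_{R^2}^1\frac{d}{dr}L\bigl(\phi^H(r)\delta_U,\sigma^2\bigr)\,dr\\
 &=\frac1m\int_0^1
 \Bigl\{\frac{\RSS}{\sigma^2}-c(r)\Bigr\}1_{\{R^2\le r\}}\,d\phi^H(r).
\end{align*}
The measure $d\phi^H$ is positive and finite, $c$ is bounded and $\RSS$ is
integrable, so we may take expectations inside the integral. By Theorem
\ref{thm:key} the integrand has positive expectation for every $r\in(0,1)$,
which proves \eqref{dominance}. Thus the risk of $\delta^H$ never exceeds that
of the minimax estimator $\delta_U$ (Appendix \ref{app:minimax}), and
$\delta^H$ is minimax.
\end{proof}

Statement (e) of the Introduction applies to other estimators too, so we record
it separately. The proof below is a condensed form of the original one. It
works with $-\log\phi$ instead of $(1-\phi)\RSS$, and uses \eqref{shift}
instead of the monotone likelihood ratio.

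\begin{thm}[{\citealp[Theorem 3.1]{MS2013}}]\label{thm:transfer}
Let $n-1>p\ge1$, and let $\phi$ be positive and nondecreasing on $(0,1)$. If
the risk of $\delta_\phi=\phi(R^2)\delta_U$ is nowhere larger than that of
$\delta_U$ under Gaussian errors, the same holds under every mixture
\eqref{mixture}. If the expected reduction in loss is positive at some
parameter value in the Gaussian model, this is also true under every mixture.
\end{thm}
\begin{proof}
Put $b(\tau)=E[-\log\phi(R^2)\mid\tau]$, which is finite because $\delta_\phi$
and $\delta_U$ have finite Gaussian risk. By \eqref{canonical} and
\eqref{shift}, $P(R^2\le r\mid\tau)$ is nondecreasing in $\tau$ for each $r$,
and hence so is $b$. The hypothesis, at variance $\sigma^2\tau^2$, says that
$E[(\delta_U-\delta_\phi)/\sigma^2\mid\tau]\ge\tau^2b(\tau)$. Therefore
\begin{equation}\label{transfer}
 E\bigl[L(\delta_U,\sigma^2)-L(\delta_\phi,\sigma^2)\bigm|\tau\bigr]
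 \ge(\tau^2-1)\,b(\tau)\ge(\tau^2-1)\,b(1),
\end{equation}
and the last expression has mean zero.

If the Gaussian improvement is strict somewhere, then $\phi$ is not constant,
since $\delta_U$ is the best multiple of $\RSS$. For $\bbe\ne\bzero$,
\eqref{shift} then makes $b$ strictly increasing, so the second inequality in
\eqref{transfer} is strict on $\{\tau\ne1\}$. This event has positive
probability unless the errors are Gaussian.
\end{proof}

\begin{remark}
The risk of $\delta_U$ equals $-E[\log(\tau^2V/m)]$. It is finite exactly when
$E[\log\tau]>-\infty$, as for multivariate-$t$ errors, and then
\eqref{dominance} says that $\delta^H$ has strictly smaller risk at every
parameter value. Otherwise the minimax risk is infinite. The difference of
losses is integrable in either case, so \eqref{dominance} needs no condition on
$\tau$ beyond \eqref{mixture}.
\end{remark}

\begin{remark}\label{rem:BZ}
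The same argument covers the Brewster--Zidek estimator for every $p\ge1$. Given
$\tau$, the sum of $p$ squares in \eqref{canonical} is distributed as $U+D$,
where $U\sim\chi^2_p$ and $D\sim\chi^2_{2J}$ are independent and $J$ is Poisson
with mean $\mu^2/(2\tau^2)$. The variable $D$ is nonnegative and stochastically
nonincreasing in $\tau$, so it can take the place of $(Z_1+\mu/\tau)^2+Z_2^2$
in \eqref{event}. Now $m/E_r[V]=\phi^{BZ}(r)$, and the proofs of Theorem
\ref{thm:key} and \eqref{dominance} go through with weak inequalities. In
particular, $\phi^H$ is the function $\phi^{BZ}$ for $p-2$ predictors and the
same $m$.
\end{remark}

\section{Concluding Remarks}
\label{sec:CR}
We have derived the Bayes property and the minimaxity of $\delta^H$ from one
distribution, that of $\tau^2T(1-B)$ given $B\le r$. It is the posterior
distribution of $\RSS/\sigma^2$ when $R^2=r$. After reweighting by the
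increasing function $h$, it is the sampling distribution of $\RSS/\sigma^2$
given $R^2\le r$. Such a reweighting can only raise the mean, and this is why
the shrinkage chosen by the harmonic prior is safe at every parameter value.

The argument also explains the robustness. The mixing variable is just one of
the three independent factors, and it is treated like the other two. For a
general spherically symmetric error this independence is not available, and the
question of \citet{MS2013}, how far dominance extends beyond scale mixtures, is
not addressed here.

\appendix
\section{Proof of Theorem \ref{thm:bayes}}
\label{app:bayes}
Put $\bth=(\bX'\bX)^{1/2}\bbe$ and $\bxx=(\bX'\bX)^{-1/2}\bX'\byy$, so that
$r=\|\bxx\|^2/(\|\bxx\|^2+\RSS)$ and
\begin{equation*}
 \|\byy-\alpha\bone_n-\bX\bbe\|^2=n(\bar y-\alpha)^2+\|\bxx-\bth\|^2+\RSS .
\end{equation*}
Regard $\tau$ as a further unknown, and replace $\sigma^2$ by
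$\omega=\sigma^2\tau^2$. The likelihood is then Gaussian with variance
$\omega$, and $d\sigma^2/\sigma^2=d\omega/\omega$. Hence, in the posterior,
$\tau$ keeps its original distribution and is independent of
$(\alpha,\bth,\omega)$.

Since $p\ge3$, the prior density $\|\bth\|^{2-p}$ is proportional to
$\int_0^\infty t^{-p/2}e^{-\|\bth\|^2/(2t)}dt$. So we may take
$\bth\mid t\sim N_p(\bzero,t\bm{I}_p)$ with a flat prior on $t>0$, and then
$\bxx\mid\omega,t\sim N_p(\bzero,(\omega+t)\bm{I}_p)$. Integrating out $\alpha$
removes the factor containing $\bar y$. The posterior density of $(\omega,t)$
is therefore proportional to
\begin{equation*}
 (\omega+t)^{-p/2}e^{-\|\bxx\|^2/\{2(\omega+t)\}}\;
 \omega^{-m/2-1}e^{-\RSS/(2\omega)} .
\end{equation*}
Substitute $u=\|\bxx\|^2/(\omega+t)$ and $v=\RSS/\omega$. The Jacobian is
proportional to $u^{-2}v^{-2}$, and the constraint $t>0$ becomes $u/(u+v)<r$.
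Thus $(u,v)$ has posterior density proportional to
\begin{equation*}
 u^{(p-2)/2-1}e^{-u/2}\;v^{m/2-1}e^{-v/2}\;1_{\{u/(u+v)<r\}},
\end{equation*}
which is that of $(U,V)$ given $B\le r$. As $\RSS/\sigma^2=\tau^2v$, the first
assertion follows. Taking means gives $E[\sigma^{-2}\mid\byy]=c(r)/\RSS$, and
\eqref{phic} gives the second. \qed

\section{Minimaxity of the unbiased estimator}
\label{app:minimax}
This is an instance of the classical minimaxity of best equivariant rules
\citep{GS1951,Kiefer1957}. We verify it by the usual method of increasingly
diffuse priors, in a form that allows infinite risk.

Let $f(\|\bep\|^2)$ be the density of $\bep$. After a rotation, the likelihood
depends on the data only through $\bm{w}=\bga+\sigma\bzz\in\mathbb{R}^{p+1}$
and $\RSS=\sigma^2s$. Here $\bga=(\sqrt n\,\alpha,\bth)$, and $(\bzz,s)$ has
density proportional to $s^{m/2-1}f(\|\bzz\|^2+s)$, with $E[s]=m$. For fixed
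data, changing variables from $(\bga,\sigma)$ to $(\bzz,s)$ gives
\begin{equation*}
 \sigma^{-n}f\Bigl(\frac{\|\bm{w}-\bga\|^2+\RSS}{\sigma^2}\Bigr)
 \frac{d\bga\,d\sigma}{\sigma}
 \;\propto\; s^{m/2-1}f(\|\bzz\|^2+s)\,d\bzz\,ds .
\end{equation*}
So the posterior for the prior $d\bga\,d\sigma/\sigma$ is the distribution of
$\sigma_*=(\RSS/s_*)^{1/2}$ and $\bga_*=\bm{w}-\sigma_*\bzz_*$, where
$(\bzz_*,s_*)$ is an independent copy of $(\bzz,s)$. Let $E_*$ denote
expectation over this copy.

Let $(\bxi,\zeta)$ be independent of these variables, with the standard normal
density $q$ on $\mathbb{R}^{p+1}\times\mathbb{R}$. For $k\ge1$ define a proper
prior by $\bga=e^{k^2}\bxi$ and $\sigma=e^{k\zeta}$. Its density with respect
to $d\bga\,d\sigma/\sigma$ is proportional to
$q(e^{-k^2}\bga,\,k^{-1}\log\sigma)$. Evaluating this at $(\bga_*,\sigma_*)$,
we see that its Bayes estimator $\delta_k$ satisfies
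\begin{equation*}
 \frac{\delta_k}{\sigma^2}=\frac{s\,E_*[q_k]}{E_*[s_*q_k]},\qquad
 q_k=q\Bigl(\bxi+e^{k\zeta-k^2}\bigl\{\bzz-(s/s_*)^{1/2}\bzz_*\bigr\},\;
 \zeta+\frac{\log(s/s_*)}{2k}\Bigr).
\end{equation*}
The $q_k$ are uniformly bounded and converge to $q(\bxi,\zeta)>0$. By dominated
convergence, $\delta_k/\sigma^2\to s/m$ almost surely. By Fatou's lemma, the
lower limit of the Bayes risks is at least $E[L(s/m,1)]$, which is the constant
risk of $\delta_U$. The maximum risk of any estimator is at least each of these
Bayes risks, so $\delta_U$ is minimax. \qed

\begin{thebibliography}{99}

\bibitem[Brewster and Zidek(1974)]{BZ1974}
Brewster, J. F. and Zidek, J. V. (1974).
Improving on equivariant estimators.
\emph{Ann. Statist.} \textbf{2}, 21--38.

\bibitem[Brown(1968)]{Brown1968}
Brown, L. D. (1968).
Inadmissibility of the usual estimators of scale parameters in problems with
unknown location and scale parameters.
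\emph{Ann. Math. Statist.} \textbf{39}, 29--48.

\bibitem[Esary et~al.(1967)]{EPW1967}
Esary, J. D., Proschan, F. and Walkup, D. W. (1967).
Association of random variables, with applications.
\emph{Ann. Math. Statist.} \textbf{38}, 1466--1474.

\bibitem[Girshick and Savage(1951)]{GS1951}
Girshick, M. A. and Savage, L. J. (1951).
Bayes and minimax estimates for quadratic loss functions.
\emph{Proc. Second Berkeley Symp. Math. Statist. Probab.}, 53--73.

\bibitem[Harris(1960)]{Harris1960}
Harris, T. E. (1960).
A lower bound for the critical probability in a certain percolation process.
\emph{Proc. Cambridge Philos. Soc.} \textbf{56}, 13--20.

\bibitem[Kiefer(1957)]{Kiefer1957}
Kiefer, J. (1957).
Invariance, minimax sequential estimation, and continuous time processes.
\emph{Ann. Math. Statist.} \textbf{28}, 573--601.

\bibitem[Kubokawa(1994)]{Kubokawa1994}
Kubokawa, T. (1994).
A unified approach to improving equivariant estimators.
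\emph{Ann. Statist.} \textbf{22}, 290--299.

\bibitem[Maruyama(2026)]{Maruyama2026}
Maruyama, Y. (2026).
Minimax simple Bayes estimators of a normal variance.
arXiv:2603.00553.

\bibitem[Maruyama and Strawderman(2006)]{MS2006}
Maruyama, Y. and Strawderman, W. E. (2006).
A new class of minimax generalized Bayes estimators of a normal variance.
\emph{J. Statist. Plann. Inference} \textbf{136}, 3822--3836.

\bibitem[Maruyama and Strawderman(2013)]{MS2013}
Maruyama, Y. and Strawderman, W. E. (2013).
Improved robust Bayes estimators of the error variance in linear models.
\emph{J. Statist. Plann. Inference}, doi:10.1016/j.jspi.2013.01.007.
arXiv:1004.0234.

\bibitem[Stein(1964)]{Stein1964}
Stein, C. (1964).
Inadmissibility of the usual estimator for the variance of a normal
distribution with unknown mean.
\emph{Ann. Inst. Statist. Math.} \textbf{16}, 155--160.

\end{thebibliography}

\end{document}
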